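\documentclass[11pt]{amsart}
\usepackage[a4paper, margin=1.2in]{geometry}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\newtheorem*{theoremc}{Theorem C}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}

\newcommand{\G}{\mathcal G}
\newcommand{\X}{\mathcal X}
\newcommand{\C}{\mathbb C}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Sub}{\operatorname{Sub}}
\newcommand{\Rad}{\operatorname{Rad}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\supp}{\operatorname{supp}}
\numberwithin{equation}{section}

\title[Simplicity and locally finite isotropy]{Simplicity of \'etale groupoid algebras and locally finite subgroups of the isotropy}
\author{Claude}
\date{Autonomous unpublished manuscript}
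\keywords{\'etale groupoids, inverse semigroups, simplicity, singular ideal, invariant random subgroups}
\subjclass[2020]{22A22, 20M25, 46L05, 16S34, 20F50}

\begin{document}

\begin{abstract}
We show that simplicity of the Steinberg algebra of a minimal and effective ample groupoid with amenable isotropy groups is decided, over any field, by the representation theory of finite subgroups of the locally finite radicals of the isotropy groups. For an arbitrary \'etale groupoid, we characterize the vanishing of the singular ideal of the reduced $C^*$-algebra by a similar condition.

As an application, we answer a question of Clark, Exel, Pardo, Sims and Starling. If the isotropy groups are amenable, then the complex Steinberg algebra is simple if and only if the reduced $C^*$-algebra is simple. In general this fails: there is a countable inverse semigroup whose contracted algebra is simple over every field, but whose reduced $C^*$-algebra is not simple.

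The main tool is a theorem on invariant random subgroups. If such a subgroup contains each set of $n$ elements with probability $O(1/n)$, then it lies in the locally finite radical.
\end{abstract}

\maketitle

\section{Introduction}

This paper determines when the singular ideal of an \'etale groupoid $C^*$-algebra vanishes, and compares the answer with its counterpart for Steinberg algebras.

For a Hausdorff ample groupoid $\G$, the complex Steinberg algebra is simple exactly when $\G$ is minimal and effective~\cite{BCFS}. Without the Hausdorff property there is a further obstruction, namely the \emph{singular} functions, whose support has empty interior. Extending work of Clark \textit{et al.}~\cite{CEPSS}, Steinberg and Szak\'acs proved that $K\G$ is simple if and only if $\G$ is minimal and effective and $K\G$ has no non-zero singular function~\cite[Theorem~A]{SS}. They showed that the last condition can depend on the characteristic of $K$. They also asked for a structural description, in characteristic $0$, of the inverse semigroups with a simple contracted algebra.

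The singular elements of $C^*_r(\G)$ form an ideal $J$. Simplicity of the quotient by $J$ is well understood~\cite{KM,KKLRU}, so the difficulty lies in deciding whether $J=0$. Question~2 of~\cite{CEPSS} asks for conditions on $\G$ equivalent to simplicity of $C^*_r(\G)$. Question~3 asks whether simplicity of $\C\G$ implies that of $C^*_r(\G)$.

Brix \textit{et al.}~\cite{BGHL} expressed the absence of algebraic singular functions as a spanning condition. Hume~\cite{Hume1} restated this as a linear system over each isotropy group $\Gamma_x$, indexed by the cosets of certain subgroups, now called the \emph{essential subgroups} at $x$. He also characterized $J=0$ by a weak containment property. Question~3 was known to have a positive answer for contracting self-similar groups~\cite{GNSV}, under a finiteness condition on the closure of the unit space~\cite{BGHL}, and when the isotropy groups are direct limits of virtually torsion-free solvable groups~\cite{Hume1}. Mart\'inez and Szak\'acs~\cite{MS} showed that the algebraic singular functions need not be dense in $J$, but their examples do not decide the question.

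Our criteria involve only representations of finite groups. Let $K$ be a field. We call a locally finite subgroup $R\leq \Gamma_x$ \emph{$K$-full} if, for each finite subgroup $L\leq R$, the algebra $KL$ acts faithfully on
\[\bigoplus_H K[L/(L\cap H)],\]
where $H$ runs over the essential subgroups at $x$ that are contained in $R$. In characteristic $0$ this says that every irreducible complex representation of $L$ has a non-zero vector fixed by $L\cap H$, for some such $H$. We write $\Rad(\Gamma)$ for the largest locally finite normal subgroup of a group $\Gamma$.

\begin{theorema}
Let $\G$ be an ample groupoid with amenable isotropy groups and let $K$ be a field. Then $K\G$ is simple if and only if $\G$ is minimal and effective and $\Rad(\Gamma_x)$ is $K$-full for every unit $x$.
\end{theorema}

Applied to universal groupoids, this gives a description of the kind requested in~\cite{SS} whenever the isotropy is amenable. It also restricts the primes at which simplicity can be lost (Corollary~\ref{c:primes}). On the analytic side, no hypothesis on the isotropy is needed.

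\begin{theoremb}
Let $\G$ be an \'etale groupoid. The singular ideal of $C^*_r(\G)$ vanishes if and only if every isotropy group has a $\C$-full locally finite subgroup.
\end{theoremb}

One can always use the subgroup $\Rad(\Lambda)$, where $\Lambda$ is the stabilizer of any point of the Furstenberg boundary of $\Gamma_x$. Together with the results on $C^*_r(\G)/J$ quoted above, Theorem~B answers Question~2 wherever those results apply.

The closest earlier work is a recent preprint of Hume~\cite{Hume2}. He decomposes the canonical trace over the essential subgroups, and his approach also leads to locally finite subgroups. His Theorem~G states, for amenable isotropy, that $J=0$ is equivalent to a spanning condition on the cosets of the \emph{finite} essential subgroups. That condition is sufficient, but Example~\ref{e:lamplighter} shows that it is not necessary. We use no result from~\cite{Hume2}.

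Our third theorem settles Question~3.

\begin{theoremc}\leavevmode
\begin{enumerate}
\item Let $\G$ be an ample groupoid with amenable isotropy groups. Then $\C\G$ is simple if and only if $C^*_r(\G)$ is simple.
\item There is a countable inverse semigroup $S$ with zero whose universal groupoid $\G$ is minimal and effective, such that $K_0S\cong K\G$ is simple for every field $K$ but $C^*_r(\G)$ is not simple.
\end{enumerate}
\end{theoremc}

The first item covers all amenable ample groupoids. The example in the second item also shows that amenability cannot be dropped from Theorem~A. No countability assumptions are made in the positive results.

All three theorems rest on one observation. The absence of singular elements produces a random essential subgroup that contains any given $n$ elements with probability at most $1/n$. We prove that a conjugation-invariant random subgroup with this property lies in the locally finite radical. This may be compared with the theorem of Bader, Duchesne and L\'ecureux~\cite{BDL} that amenable invariant random subgroups lie in the amenable radical.

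The paper is organized as follows. Section~\ref{s:prelim} introduces essential subgroups and relates them to singular functions. Section~\ref{s:random} is purely group theoretic and contains the results on random subgroups. Theorems~A and~B and the first half of Theorem~C are proved in Section~\ref{s:simplicity}. The final section gives examples from self-similar group actions and completes the proof of Theorem~C.

\section{\'Etale groupoids and essential subgroups}\label{s:prelim}

\subsection{Groupoid algebras}
Throughout, $\G$ is an \'etale groupoid whose unit space $\G^0$ is non-empty, locally compact and Hausdorff. The domain and range maps are $d$ and $r$, and $\Gamma_x$ is the isotropy group at $x$. We follow~\cite{SS} for ample, minimal and effective groupoids and for the Steinberg algebra $K\G$.

Let $\Cc(\G)$ be the span of the spaces $C_c(U)$, where $U$ is an open bisection and functions are extended by zero. The algebra $C^*_r(\G)$ is its completion with respect to the regular representations $\lambda_x$ on $\ell^2(d^{-1}(x))$. Each $a\in C^*_r(\G)$ is a function on $\G$, with $\|a\|_\infty\leq\|a\|$, and evaluation at a unit is a state. Moreover,
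\[(a^*a)(y)=\sum_{d(\gamma)=y}|a(\gamma)|^2\qquad (y\in\G^0).\]

The support of a function is the set where it is non-zero, and the function is \emph{singular} if this set has empty interior. The singular functions form an ideal $I_K(\G)$ of $K\G$ and a proper closed ideal $J$ of $C^*_r(\G)$. We shall use the following two results.

\begin{Thm}[{\cite[Theorem~A]{SS}}]\label{t:SS}
For an ample groupoid $\G$ and a field $K$, the algebra $K\G$ is simple if and only if $\G$ is minimal and effective and $I_K(\G)=0$.
\end{Thm}

\begin{Thm}[{\cite[Section~7]{KM}}]\label{t:KM}
If $\G$ is minimal and effective, then $C^*_r(\G)/J$ is simple.
\end{Thm}

\subsection{Essential subgroups}
For a group $\Gamma$, let $\Sub(\Gamma)\subseteq\{0,1\}^\Gamma$ be the compact space of its subgroups. Write $\delta_H$ for the trivial coset in the permutation module $K[\Gamma/H]$. For fixed $\alpha\in K\Gamma$, the condition $\alpha\delta_H=0$ is clopen in $H$. A conjugation-invariant set $\X\subseteq \Sub(\Gamma)$ is \emph{$K$-faithful} if no non-zero $\alpha\in K\Gamma$ satisfies $\alpha\delta_H=0$ for all $H\in\X$. Equivalently, $\bigoplus_{H\in\X}K[\Gamma/H]$ is a faithful $K\Gamma$-module. This is a linear system with coefficients $0$ and $1$, so it depends only on the characteristic of $K$.

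Let $\Omega$ be the set of maximal proper filters of open subsets of $\G^0$. It is the Stone space of the Boolean algebra of regular open sets, and each set $\{\omega: O\in\omega\}$ is clopen. Given $\omega\in \Omega$ and an open set $O$, either $O$ or $\G^0\setminus\overline O$ belongs to $\omega$. Hence $\omega$ contains every dense open set, and it contains a finite union of open sets only if it contains one of them. Let $\Omega_x$ be the closed set of filters containing all open neighborhoods of $x$. An open set $O$ belongs to some $\omega\in\Omega_x$ if and only if $x\in\overline O$.

For each $g\in\Gamma_x$ choose an open bisection $U_g\ni g$. For $\omega\in\Omega_x$ put
\[H_\omega=\{g\in\Gamma_x: U_g\cap\G^0\in\omega\}.\]
This does not depend on the choices, as two bisections containing $g$ agree over a neighborhood of $x$. It is a subgroup because $U\cap V\cap \G^0\subseteq UV$ and $U^{-1}\cap\G^0=U\cap\G^0$. The $H_\omega$ are the \emph{essential subgroups} at $x$, and we denote their set by $\X(x)$. For second countable groupoids this is the set $\X(x)$ of~\cite{Hume1}.

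The map $\omega\mapsto H_\omega$ is continuous, so $\X(x)$ is closed. An arrow $\gamma\colon x\to y$ determines a germ of a homeomorphism, and hence a bijection $\omega\mapsto\gamma\omega$ from $\Omega_x$ to $\Omega_y$. We have $H_{\gamma\omega}=\gamma H_\omega\gamma^{-1}$. In particular, $\X(x)$ is conjugation-invariant.

A locally finite subgroup $R\leq\Gamma_x$ is $K$-full precisely when $\X(x)\cap\Sub(R)$ is $K$-faithful for the group $R$. The reformulation in characteristic $0$ given in the introduction follows from Maschke's theorem and Frobenius reciprocity.

\begin{Lem}\label{l:limit}
If $\omega\in\Omega_x$ and $f$ belongs to $\Cc(\G)$ or to $K\G$, then
\[\lim_{y\to\omega}f(y)=\sum_{h\in H_\omega}f(h).\]
\end{Lem}
\begin{proof}
By linearity, assume that $f$ is continuous and compactly supported on an open bisection $U$, where $K$ is discrete in the second case. Let $\hat f$ be $f\circ(d|_U)^{-1}$ extended by zero, a continuous function on $\G^0$, and let $O=U\cap\G^0$. On $\G^0$ we have $f=\hat f\chi_O$. So the limit is $\hat f(x)$ if $O\in\omega$, and is $0$ otherwise.

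If $x\notin d(U)$, both sides vanish. Otherwise, let $g\in U$ have domain $x$. If $O\in\omega$, then $x\in\overline O$, and so $r(g)=x$ by continuity. Thus $O\in\omega$ if and only if $g\in H_\omega$, and the formula follows.
\end{proof}

\subsection{Singular functions}
Let $\alpha=\sum_{g\in E}\alpha_gg\in K\Gamma_x$ have support $E$. Choose a function $\rho$ on $\G^0$ that equals $1$ near $x$ and vanishes outside a compact subset of $\bigcap_{g\in E} d(U_g)$. When working in $K\G$, we take $\rho$ to be the characteristic function of a compact open set. When working in $\Cc(\G)$, we take $K=\C$ and $\rho$ continuous with values in $[0,1]$. The \emph{lift}
\[\tilde\alpha=\sum_{g\in E}\alpha_g(\rho\circ d)\chi_{U_g}\]
agrees with $\alpha$ on both $d^{-1}(x)$ and $r^{-1}(x)$. In the complex case $\|\tilde\alpha\|\leq\|\alpha\|_1$.

Call an equivalence relation $\sim$ on $E$ \emph{null} if the coefficients of $\alpha$ sum to zero on each class. Define the open set
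\[O_\alpha=\bigcup_{\sim\text{ null}}\ \bigcap_{g\sim g'}\bigl(U_g^{-1}U_{g'}\cap\G^0\bigr).\]
The set $U_g^{-1}U_{g'}\cap\G^0$ consists of the units over which $U_g$ and $U_{g'}$ coincide. It belongs to $\omega\in\Omega_x$ exactly when $gH_\omega=g'H_\omega$. Therefore,
\begin{equation}\label{e:Oalpha}
\tilde\alpha\text{ vanishes on }d^{-1}(O_\alpha),\qquad\text{and}\qquad O_\alpha\in\omega\iff\alpha\delta_{H_\omega}=0.
\end{equation}

The next criterion is due to Hume~\cite[Theorem~F and the comments following it]{Hume1}, building on~\cite{BGHL}. We include a proof in our notation.

\begin{Prop}\label{p:algebraic}
If $\G$ is ample, then $I_K(\G)=0$ if and only if every $\X(x)$ is $K$-faithful. For any $\G$, we have $J\cap\Cc(\G)=0$ if and only if every $\X(x)$ is $\C$-faithful.
\end{Prop}
\begin{proof}
Suppose that $\alpha\neq0$ annihilates $\delta_H$ for all $H\in\X(x)$. By~\eqref{e:Oalpha}, no $\omega\in\Omega_x$ contains $\G^0\setminus\overline{O_\alpha}$. So $\overline{O_\alpha}$ is a neighborhood of $x$. If $\rho$ is supported in it, then $\tilde\alpha$ is non-zero and singular.

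Conversely, let $f\neq0$ be singular. After multiplying by a function supported on a bisection, we may assume that $f(x)\neq 0$ for a unit $x$. Let $\alpha=f|_{\Gamma_x}$. For $g\in\Gamma_x$, the product $f'$ of a lift of $g^{-1}$ with $f$ is singular, so it vanishes on a dense subset of $\G^0$. Lemma~\ref{l:limit} gives
\[\sum_{h\in H_\omega}f(gh)=\sum_{h\in H_\omega}f'(h)=0\]
for all $\omega\in\Omega_x$. Thus $\alpha\delta_{H_\omega}=0$, and $\X(x)$ is not faithful.
\end{proof}

By Lemma~\ref{l:limit} and uniform approximation, $\varphi_\omega(a)=\lim_{y\to\omega}a(y)$ defines a state on $C^*_r(\G)$ for each $\omega\in\Omega_x$. Writing $H=H_\omega$, its GNS representation $\pi_\omega$ acts on $\ell^2(d^{-1}(x)/H)$ by
\[\pi_\omega(f)\delta_{\gamma H}=\sum_{d(\eta)=r(\gamma)}f(\eta)\delta_{\eta\gamma H}\qquad(f\in\Cc(\G)).\]
The vector state at $\delta_{\gamma H}$ is $\varphi_{\gamma\omega}$. Let $\pi$ be the direct sum of the $\pi_\omega$ over all units $x$ and all $\omega\in\Omega_x$. The following is a form of the description of $J$ in~\cite{KM,BGHL}.

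\begin{Lem}\label{l:kernel}
We have $J=\ker\pi$.
\end{Lem}
\begin{proof}
An element of $\Cc(\G)$ is continuous off the boundaries of finitely many open sets. So each $a\in C^*_r(\G)$ is continuous at the points of a comeagre set, and is supported on countably many bisections. Since $\G$ is a Baire space, $a$ is singular if and only if $\supp(a)$ is meagre. This is equivalent to $d(\supp(a))=\supp(a^*a)\cap\G^0$ being meagre, and hence to $a^*a|_{\G^0}$ vanishing at each of its points of continuity.

If this holds, then $a^*a$ vanishes on a dense set of units, so every $\varphi_\omega(a^*a)$ is zero. The converse is clear, as $\varphi_\omega(a^*a)=(a^*a)(x)$ if $\omega\in\Omega_x$ and $x$ is a point of continuity. Finally, the numbers $\varphi_\omega(a^*a)$ are the squared norms of the images of the basis vectors under $\pi(a)$.
\end{proof}

\section{Thin random subgroups}\label{s:random}

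Measures in this section are regular Borel probability measures. For $E\subseteq \Gamma$ put $X_E=\{H\in\Sub(\Gamma):E\subseteq H\}$, and write $X_g$ for $X_{\{g\}}$. A measure $\mu$ on $\Sub(\Gamma)$ is \emph{thin} if there is a constant $C$ such that
\[\mu(X_E)\leq C/|E|\]
for all finite non-empty $E\subseteq\Gamma$. Since $X_E=X_{\langle E\rangle}$, it follows that if $\mu(X_E)>0$, then $\langle E\rangle$ is finite and $\mu(X_E)\leq C/|\langle E\rangle|$. In particular, every subgroup in the support of $\mu$ is locally finite.

\subsection{Invariant thin measures}
Our aim is the following result.

\begin{Thm}\label{t:thin}
Let $\mu$ be a conjugation-invariant thin measure on $\Sub(\Gamma)$. Then $\mu(X_g)=0$ for all $g\notin\Rad(\Gamma)$. That is, $\mu$ is supported on $\Sub(\Rad(\Gamma))$.
\end{Thm}

We use four standard facts.
\begin{itemize}
\item An extension of locally finite groups is locally finite~\cite[Section~14.3]{Rob}.
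\item Let $\Delta$ be the subgroup of elements of $\Gamma$ with finite conjugacy class. Its torsion elements form a locally finite normal subgroup $\Delta^+$ of $\Gamma$, and $\Delta/\Delta^+$ is torsion-free~\cite[Section~14.5]{Rob}.
\item A finitely generated subgroup of $\mathrm{GL}_n(\C)$ has a torsion-free normal subgroup of finite index (Selberg's lemma).
\item If a unitary representation has no non-zero finite-dimensional subrepresentation, then any finitely many of its matrix coefficients can be made simultaneously arbitrarily small at some group element~\cite[Chapter~2]{KL}.
\end{itemize}

The first lemma extends Dietzmann's lemma, which is the case of normal $T$, and has nearly the same proof.

\begin{Lem}\label{l:dietzmann}
Let $D\subseteq\Gamma$ be conjugation-invariant, and suppose that there is $e\geq 1$ with $t^e=1$ for all $t\in D$. If $D$ meets only finitely many left cosets of a subgroup $T$, then so does $\langle D\rangle$.
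\end{Lem}
\begin{proof}
Let $t_1,\ldots,t_n\in D$ represent the cosets meeting $D$. Write a coset meeting $\langle D\rangle$ as $g_1\cdots g_kT$, with $g_i\in D$ and $k$ minimal. We may replace $g_k$ by some $t_i$ and then move this factor to the front, conjugating the others. Repeating with the remaining factors, we bring the coset to the form $t_{i_1}\cdots t_{i_k}T$. If $k>n(e-1)$, then some $t_i$ occurs $e$ times. Moving these occurrences to the front and cancelling them contradicts minimality. So $k\leq n(e-1)$.
\end{proof}

\begin{Lem}\label{l:torsionfree}
Let $\mu$ be invariant and thin, and let $\mu(X_s)>0$. Let $M\leq N$ be normal subgroups of $\Gamma$ with $N/M$ torsion-free. If the conjugacy class of $s$ has finite image in $\Gamma/N$, then it has finite image in $\Gamma/M$.
\end{Lem}
\begin{proof}
Otherwise, some coset of $N$ contains infinitely many conjugates of $s$ that are distinct modulo $M$. The corresponding sets $X_g$ all have the same positive measure, so two of these conjugates satisfy $\mu(X_g\cap X_{g'})>0$. Then $\langle g,g'\rangle$ is finite. Hence $g^{-1}g'\in N$ has finite order and lies in $M$, a contradiction.
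\end{proof}

The next lemma is where the rate $1/|E|$ enters.

\begin{Lem}\label{l:growth}
Let $\mu$ be thin, let $(h_n)$ be a sequence in $\Gamma$ with $\chi_{X_{h_n}}\to u$ weakly in $L^2(\mu)$, and let $\mathcal U$ be a non-principal ultrafilter on $\mathbb N$. Define the subgroup
\[T=\{a\in\Gamma: n\mapsto h_nah_n^{-1}\text{ is constant on a member of }\mathcal U\}.\]
If $D\subseteq\Gamma$ satisfies $\inf_{g\in D}\int_{X_g}u\,d\mu>0$, then $D$ meets only finitely many left cosets of $T$.
\end{Lem}
\begin{proof}
Let the infimum be $2\delta$ and put $B=\{u\geq\delta\}$. As $0\leq u\leq1$, we have $\mu(B\cap X_g)\geq\delta$ for all $g\in D$. Fix an integer $k>2/\delta$, and suppose that $D$ meets infinitely many cosets. Among more than $k/\delta$ elements of $D$ from distinct cosets, there are $g_1,\ldots,g_k$ for which
\[B_0=B\cap X_{g_1}\cap\cdots\cap X_{g_k}\]
has positive measure. Let $L_0=\langle g_1,\ldots,g_k\rangle$.

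Suppose that we have constructed a finitely generated group $L_j\geq L_0$ and a set $B_j\subseteq B\cap X_{L_j}$ of positive measure. Then $L_j$ is finite. For $i\neq i'$ we have $g_i^{-1}g_{i'}\notin T$, and so $h_ng_i^{-1}g_{i'}h_n^{-1}\notin L_j$ for $\mathcal U$-almost all $n$. Also,
\[\mu(B_j\cap X_{h_n})\longrightarrow\int_{B_j}u\,d\mu\geq\delta\mu(B_j).\]
We can therefore choose $n$ so that the $k$ cosets $g_ih_n^{-1}L_j$ are distinct and $\mu(B_j\cap X_{h_n})\geq\frac\delta2\mu(B_j)$. Put $L_{j+1}=\langle L_j,h_n\rangle$ and $B_{j+1}=B_j\cap X_{h_n}$. Then $|L_{j+1}|\geq k|L_j|$.

It follows that $|L_j|\,\mu(X_{L_j})\geq(k\delta/2)^j\mu(B_0)$ tends to infinity. This contradicts thinness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:thin}]
We use a density increment argument. Let $c$ be the supremum of $\mu(X_g)$ over all groups $\Gamma$, all invariant thin measures $\mu$ (with any constant $C$) and all $g\notin\Rad(\Gamma)$. Assume that $c>0$, and choose $\Gamma,\mu,g$ so that $p=\mu(X_g)$ satisfies $p+p^2>c$.

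The normal closure of $g$ is not locally finite, so some finite set $F$ of conjugates of $g$ generates an infinite group. Replace $\Gamma$ by $\langle F\rangle$, and $\mu$ by its image under $H\mapsto H\cap\langle F\rangle$. Let $D$ be the union of the conjugacy classes of the elements of $F$. Then $\mu(X_t)=p$ for all $t\in D$, and the elements of $D$ all have the same finite order. As $\Gamma$ is infinite and finitely generated, there is $s\in F\setminus\Rad(\Gamma)$.

\smallskip
\emph{Step 1: every finite-dimensional representation of $\Gamma$ has finite image.} Let $M$ be its kernel. Selberg's lemma gives a normal subgroup $N\geq M$ of finite index with $N/M$ torsion-free. By Lemma~\ref{l:torsionfree}, $D$ has finite image in $\Gamma/M$. By Lemma~\ref{l:dietzmann}, $\Gamma/M$ is finite.

\smallskip
\emph{Step 2: the image $Q$ of the conjugacy class of $s$ in $\Gamma/\Delta$ is infinite.} Otherwise its image in $\Gamma/\Delta^+$ is finite, by Lemma~\ref{l:torsionfree}. By Lemma~\ref{l:dietzmann}, the normal closure of $s$ is then finite modulo $\Delta^+$, and hence locally finite. This contradicts the choice of $s$.

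\smallskip
Since $\Gamma$ is finitely generated, it has normal subgroups $N_1\geq N_2\geq\cdots$ of finite index such that every finite-index subgroup contains one of them. Let $u_n$ be the conditional expectation of $\chi_{X_s}$ with respect to the $N_n$-invariant sets. Thus $u_n$ is the projection of $\chi_{X_s}$ to the $N_n$-fixed vectors of $L^2(\mu)$. Let $u=\lim u_n$.

\smallskip
\emph{Step 3: $u\leq c$ almost everywhere.} Let $\Lambda=\langle s\rangle N_n$. We claim that $s\notin\Rad(\Lambda)$. Indeed, otherwise
\[[s,N_n]\leq\Rad(\Lambda)\cap N_n\leq\Rad(N_n)\leq\Rad(\Gamma).\]
Then $s$ has finitely many conjugates modulo $\Rad(\Gamma)$, and Lemma~\ref{l:dietzmann} gives $s\in\Rad(\Gamma)$.

The element $s$ preserves $X_s$ and normalizes $N_n$, so $A=\{u_n>c\}$ is $\Lambda$-invariant. Suppose that $\mu(A)>0$. Conditioning $\mu$ on $A$ and intersecting subgroups with $\Lambda$, we obtain an invariant thin measure on $\Sub(\Lambda)$. It gives $X_s$ the mass $\mu(A)^{-1}\int_Au_n\,d\mu>c$, contrary to the definition of $c$. So $u_n\leq c$ for all $n$.

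\smallskip
\emph{Step 4: there are conjugates $h_n$ of $s$ such that $\chi_{X_{h_n}}\to u$ weakly and $h_n\Delta$ eventually leaves each finite subset of $Q$.} Let $W\subseteq L^2(\mu)$ be the orthogonal complement of the vectors fixed by finite-index subgroups. Then $v=\chi_{X_s}-u$ belongs to $W$. By Steps 1 and 2, the separable representation $W\oplus\ell^2(Q)$ has no non-zero finite-dimensional subrepresentation. The same is then true of its restriction to each $N_n$. Hence we can choose $\gamma_n\in N_n$ with $\gamma_n(v\oplus\delta_{s\Delta})\to0$ weakly. Since $\gamma_nu_m=u_m$ for $n\geq m$, we also have $\gamma_nu\to u$ in norm. Take $h_n=\gamma_ns\gamma_n^{-1}$.

\smallskip
We can now finish. As $u\leq c$ and $\int u\,d\mu=p$, each $t\in D$ satisfies
\[\int_{X_t}u\,d\mu=cp-\int_{X_t}(c-u)\,d\mu\geq p^2-(c-p)>0.\]
By Lemmas~\ref{l:growth} and~\ref{l:dietzmann}, the subgroup $T$ associated to $(h_n)$ has finite index in $\Gamma=\langle D\rangle$. So $T$ is finitely generated. Therefore, there is an infinite set of indices $n$ for which conjugation by $h_n$ is one and the same map on $T$. For two such indices, $h_m^{-1}h_n$ centralizes $T$, and so it belongs to $\Delta$. This contradicts Step~4. We conclude that $c=0$.
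\end{proof}

\subsection{Admissible measures}
Let $\X\subseteq\Sub(\Gamma)$ be closed and conjugation-invariant. A measure $\mu$ on $\X$ is \emph{$K$-admissible} if:
\begin{itemize}
\item[(M1)] $\mu(X_E)\leq1/|E|$ for all finite non-empty $E\subseteq\Gamma$;
\item[(M2)] $\mu\{H:\alpha\delta_H\neq0\}\geq1/|\supp(\alpha)|^2$ for all non-zero $\alpha\in K\Gamma$.
\end{itemize}
The sets involved are clopen, so the $K$-admissible measures form a compact convex set. This set is conjugation-invariant.

We recall two properties of the Furstenberg boundary $Z$ of $\Gamma$; see~\cite{KK,BKKO}. Every non-empty compact convex $\Gamma$-space receives a continuous equivariant map from $Z$. The only continuous equivariant map $Z\to\Prob(Z)$ is $z\mapsto\delta_z$. If $\Gamma$ is amenable, then $Z$ is a point. The way we use $Z$ is modelled on the study of $C^*$-simplicity in~\cite{BKKO,Ken}.

\begin{Prop}\label{p:boundary}
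Suppose that $\X$ carries a $K$-admissible measure. Let $\Lambda$ be the stabilizer of a point $z\in Z$ and let $R=\Rad(\Lambda)$. Then $\X\cap\Sub(R)$ is $K$-faithful for $R$.
\end{Prop}
\begin{proof}
Let $Y$ be the compact $\Gamma$-space of pairs $(H,\nu)\in\X\times\Prob(Z)$ such that $H$ fixes $\nu$. Let $\mathcal M$ be the compact convex $\Gamma$-space of measures on $Y$ whose first marginal is $K$-admissible. A subgroup in the support of an admissible measure is locally finite, so it fixes some $\nu$. Thus admissible measures lift to $Y$, and $\mathcal M\neq\emptyset$.

Choose a continuous equivariant map $\beta\colon Z\to\mathcal M$. Taking the barycenter of the second marginal gives a continuous equivariant map $Z\to\Prob(Z)$, so this barycenter is $\delta_z$ for $\beta(z)$. Since $\delta_z$ is an extreme point, $\beta(z)$ is supported on pairs of the form $(H,\delta_z)$. Its first marginal $\mu$ is therefore supported on $\Sub(\Lambda)$. It is also $\Lambda$-invariant and $K$-admissible.

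By (M1) and Theorem~\ref{t:thin}, $\mu$ is supported on $\X\cap\Sub(R)$. By (M2), no non-zero $\alpha\in KR$ annihilates $\delta_H$ for all $H$ in this set.
\end{proof}

For amenable groups, admissible measures come from a dimension count on F{\o}lner sets. The method goes back to Tamari's proof of the Ore condition~\cite{Tam}.

\begin{Thm}\label{t:amenable}
Let $\Gamma$ be amenable, let $R=\Rad(\Gamma)$, and let $\X\subseteq\Sub(\Gamma)$ be closed and conjugation-invariant. Then $\X$ is $K$-faithful for $\Gamma$ if and only if $\X\cap\Sub(R)$ is $K$-faithful for $R$.
\end{Thm}
\begin{proof}
Write $\alpha\in K\Gamma$ as $\sum_tt\alpha_t$, with $\alpha_t\in KR$ and $t$ in a transversal of $\Gamma/R$. If $H\leq R$ and $\alpha\delta_H=0$, then each $\alpha_t\delta_H$ is zero. This proves the ``if'' direction.

Assume that $\X$ is $K$-faithful. By Proposition~\ref{p:boundary}, it is enough to find a $K$-admissible measure. Let $\Phi\subseteq\Gamma$ be finite and non-empty. By faithfulness, the functionals $\alpha\mapsto\sum_{h\in gH}\alpha_h$, with $g\in\Gamma$ and $H\in\X$, span the dual of $K\Phi$. Choose a basis $\ell_1,\ldots,\ell_{|\Phi|}$ from among them, with associated subgroups $H_1,\ldots,H_{|\Phi|}$. Let $\mu_\Phi$ be the average of the point masses at the $H_i$. Let $\mu$ be a cluster point of the $\mu_\Phi$ along a net of right F{\o}lner sets.

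Let $E$ be finite and non-empty. If $E\subseteq H_i$, then $\ell_i$ is a sum of functionals associated to left cosets of $\langle E\rangle$ meeting $\Phi$. Each such coset contains at least $|E|$ elements of $\Phi E$, so there are at most $|\Phi E|/|E|$ of them. By linear independence, $\mu_\Phi(X_E)\leq|\Phi E|/(|E||\Phi|)$. This gives (M1).

Now let $\alpha\neq0$ have support $E$, and put $\Phi'=\{g\in\Phi:gE\subseteq\Phi\}$. A maximal family of disjoint translates $gE$ with $g\in\Phi'$ has at least $|\Phi'|/|E|^2$ members. The corresponding elements $g\alpha\in K\Phi$ are linearly independent. They are all annihilated by $\ell_i$ whenever $\alpha\delta_{H_i}=0$. So at least $|\Phi'|/|E|^2$ indices $i$ have $\alpha\delta_{H_i}\neq0$. As $|\Phi'|/|\Phi|\to1$, we obtain (M2).
\end{proof}

\section{Simplicity of groupoid algebras}\label{s:simplicity}

\subsection{Steinberg algebras}
Combining Proposition~\ref{p:algebraic} with Theorem~\ref{t:amenable} gives the following result. In view of Theorem~\ref{t:SS}, it proves Theorem~A.

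\begin{Thm}\label{t:steinberg}
Let $\G$ be an ample groupoid with amenable isotropy groups. Then $I_K(\G)=0$ if and only if $\Rad(\Gamma_x)$ is $K$-full for every unit $x$.
\end{Thm}

By~\cite[Theorem~C]{SS}, simplicity passes from characteristic $p$ to characteristic $0$, but not conversely. We can now say where a failure of the converse must come from.

\begin{Cor}\label{c:primes}
Let $\G$ be an ample groupoid with amenable isotropy groups, and let $K$ have characteristic $p>0$. If no $\Rad(\Gamma_x)$ has an element of order $p$, then $K\G$ is simple if and only if $\C\G$ is simple.
\end{Cor}
\begin{proof}
Fullness depends only on the characteristic, so we may assume that $K$ is algebraically closed. If $L\leq\Rad(\Gamma_x)$ is finite, then $p\nmid|L|$. So $KL$ is semisimple, and reduction modulo $p$ is a bijection from the irreducible complex representations of $L$ to the simple $KL$-modules. It preserves the dimension of the fixed space of each subgroup. Hence $K$-fullness and $\C$-fullness are equivalent, and Theorem~A applies.
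\end{proof}

\subsection{Reduced $C^*$-algebras}
Amenability was needed above only to produce an admissible measure. In the analytic setting, the Hahn--Banach theorem supplies one.

\begin{Prop}\label{p:state}
If $J=0$, then each $\X(x)$ carries a $\C$-admissible measure.
\end{Prop}
\begin{proof}
By Lemma~\ref{l:kernel}, $\pi$ is faithful. So there is a state $\psi$ on the bounded operators of its Hilbert space with $\psi(\pi(a))=a(x)$ for all $a\in C^*_r(\G)$.

To each basis vector $\delta_{\gamma H_\omega}$ we attach the filter $\gamma\omega$. This makes $C(\Omega)$ act by diagonal operators, and $\psi$ restricts to a measure $\nu$ on $\Omega$. For an open set $O\subseteq\G^0$, let $P_O$ be the projection onto the span of the basis vectors whose filter contains $O$. Then $\psi(P_O)=\nu\{\omega:O\in\omega\}$. If a basis vector $\xi$ has filter $\omega'$, then $\|\pi(b)\xi\|^2=\varphi_{\omega'}(b^*b)$. Consequently,
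\begin{equation}\label{e:kill}
\pi(b)P_O=0\quad\text{whenever }b\text{ vanishes on }d^{-1}(O).
\end{equation}

If $O$ is an open neighborhood of $x$, choose $\rho\in C_c(O)$ with $0\leq\rho\leq1=\rho(x)$. Then $\pi(\rho)\leq P_O$, and so $\psi(P_O)=1$. Thus $\nu$ is supported on $\Omega_x$. Let $\mu$ be its image under $\omega\mapsto H_\omega$.

To check (M1), let $\alpha=|E|^{-1}\sum_{g\in E}g$ and lift it using a function $\rho$. Let $V$ be an open neighborhood of $x$ in $\G^0$ on which $\rho=1$, and put $O=V\cap\bigcap_{g\in E}U_g$. Then $\tilde\alpha-\rho$ vanishes on $d^{-1}(O)$. By~\eqref{e:kill}, we get $\pi(\tilde\alpha)P_O=\pi(\rho)P_O=P_O$. Hence
\[P_O=\pi(\tilde\alpha)P_O\pi(\tilde\alpha)^*\leq\pi(\tilde\alpha\tilde\alpha^*),\]
and therefore $\mu(X_E)=\psi(P_O)\leq(\tilde\alpha\tilde\alpha^*)(x)=1/|E|$.

To check (M2), let $0\neq\alpha\in\C\Gamma_x$. By~\eqref{e:Oalpha} and~\eqref{e:kill}, we have $\pi(\tilde\alpha)P_{O_\alpha}=0$. So $\pi(\tilde\alpha^*\tilde\alpha)\leq\|\alpha\|_1^2(1-P_{O_\alpha})$. Applying $\psi$ and using~\eqref{e:Oalpha} again, we find that
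\[\mu\{H:\alpha\delta_H\neq0\}\geq\frac{\|\alpha\|_2^2}{\|\alpha\|_1^2}\geq\frac1{|\supp(\alpha)|}.\qedhere\]
\end{proof}

The next theorem contains Theorem~B.

\begin{Thm}\label{t:cstar}
The following are equivalent for an \'etale groupoid $\G$.
\begin{enumerate}
\item The singular ideal $J$ of $C^*_r(\G)$ is zero.
\item For every unit $x$, and every stabilizer $\Lambda$ of a point of the Furstenberg boundary of $\Gamma_x$, the group $\Rad(\Lambda)$ is $\C$-full.
\item Every isotropy group has a $\C$-full locally finite subgroup.
\end{enumerate}
\end{Thm}
\begin{proof}
Propositions~\ref{p:state} and~\ref{p:boundary} show that (1) implies (2), and (2) clearly implies (3).

Assume (3). Fix a unit $x$ and a $\C$-full locally finite subgroup $R\leq\Gamma_x$. Let $L\leq R$ be finite. Every irreducible representation of $L$ occurs in $\ell^2(R/H_\omega)$ for some $\omega\in\Omega_x$ with $H_\omega\leq R$. The normalized regular character of $L$ is a convex combination of vector states of irreducible representations. So there are finitely many $\omega_i\in\Omega_x$ with $H_{\omega_i}\leq R$, and vectors $\xi_i\in\ell^2(R/H_{\omega_i})$, such that
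\[\sum_i\|\xi_i\|^2=1\qquad\text{and}\qquad\sum_i\langle g\xi_i,\xi_i\rangle=0\quad(1\neq g\in L).\]

View $\xi_i$ as a vector in the space of $\pi_{\omega_i}$ and put $\psi_L(a)=\sum_i\langle\pi_{\omega_i}(a)\xi_i,\xi_i\rangle$. This is a state, and it vanishes on $J$ by Lemma~\ref{l:kernel}. An arrow outside $R$ never carries a coset in $R/H_{\omega_i}$ to another such coset. Hence, for $f\in\Cc(\G)$,
\[\psi_L(f)=\sum_{g\in R}f(g)\sum_i\langle g\xi_i,\xi_i\rangle.\]
This equals $f(x)$ as soon as $L$ contains the finite set $R\cap\supp(f)$. The finite subgroups of $R$ form a directed family, so the states $\psi_L$ converge weak$^*$ to evaluation at $x$. It follows that $(a^*a)(x)=0$ for all $a\in J$. Since $x$ was arbitrary, $J=0$.
\end{proof}

The following consequence answers the first question of~\cite{Hume1} for groupoids with amenable isotropy.

\begin{Cor}\label{c:intersection}
Let $\G$ be an \'etale groupoid with amenable isotropy groups. Then $J=0$ if and only if $J\cap\Cc(\G)=0$. If $\G$ is ample, this is also equivalent to $I_\C(\G)=0$.
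\end{Cor}
\begin{proof}
By Proposition~\ref{p:algebraic} and Theorems~\ref{t:amenable} and~\ref{t:cstar}, each of these conditions holds exactly when every $\Rad(\Gamma_x)$ is $\C$-full.
\end{proof}

\begin{proof}[Proof of Theorem~C(1)]
If $\C\G$ is simple, then $\G$ is minimal and effective and $I_\C(\G)=0$. So $J=0$ by Corollary~\ref{c:intersection}, and $C^*_r(\G)$ is simple by Theorem~\ref{t:KM}.

The converse is standard. Suppose that $C^*_r(\G)$ is simple. Then $J=0$, whence $I_\C(\G)=0$. Each $\lambda_x$ is faithful, so each orbit meets every non-empty compact open set of units, and $\G$ is minimal. F{\o}lner vectors in $\ell^2(\Gamma_x)$ show that $f\mapsto\sum_{g\in\Gamma_x}f(g)$ is a limit of vector states of $\lambda_x$. Its GNS representation, which acts on $\ell^2$ of the orbit of $x$, is thus a faithful representation of $C^*_r(\G)$. It annihilates $\chi_U-\chi_{d(U)}$ for each compact open bisection $U$ consisting of isotropy. So all such $U$ lie in $\G^0$, and $\G$ is effective. Now apply Theorem~\ref{t:SS}.
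\end{proof}

\section{Examples from self-similar group actions}\label{s:examples}

\subsection{The inverse semigroup of a permutation group}
Let $G$ be a non-trivial countable group acting faithfully on a countable set $A$. Take the alphabet $\Sigma=A\times\mathbb N$, with $G$ acting on the first coordinate. Let $G$ act on words by changing only the first letter. This is a faithful self-similar action with $g|_y=1$ for all $y\in\Sigma$, and it is a countable inflation in the sense of~\cite[Section~6.1]{SS}.

We recall the following from that section. The associated inverse semigroup $S=S(G,A)$ consists of $0$ and the elements $ugv^*$, with $u,v\in\Sigma^*$ and $g\in G$. It is congruence-free. Its universal groupoid $\G$ is minimal and effective, and $K_0S\cong K\G$. The unit space is the set of finite and infinite words. Its topology is generated by the cylinders $D(v)$, consisting of the words with prefix $v$, and their complements. The arrows are the germs of the maps $ugv^*\colon vw\mapsto ug(w)$. The finite words form the orbit of the empty word $\varepsilon$, and $\Gamma_\varepsilon=G$.

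\begin{Prop}\label{p:model}
The set $\X(\varepsilon)$ is the closure in $\Sub(G)$ of the set of stabilizers of points of $A$. At an infinite word, the isotropy group is cyclic and torsion-free, and the only essential subgroup is the trivial one.
\end{Prop}
\begin{proof}
For $1\neq g\in G$, let $U_g$ be the set of all germs of $g$. Then $U_g\cap\G^0$ is the union of the $D(y)$ over the letters $y$ fixed by $g$. For $a\in A$, the open set $\bigcup_iD((a,i))$ has $\varepsilon$ in its closure. It therefore belongs to some $\omega\in\Omega_\varepsilon$, and $H_\omega$ is the stabilizer of $a$.

Conversely, let $\omega\in\Omega_\varepsilon$ and let $E\subseteq G$ be finite. Partition $\Sigma$ according to which elements of $E$ fix a letter. The corresponding unions of cylinders are finitely many disjoint open sets, whose union is the dense set $\G^0\setminus\{\varepsilon\}$. One of them belongs to $\omega$. So $H_\omega$ agrees on $E$ with the stabilizer of a letter.

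Since all sections are trivial, every germ at an infinite word is the germ of some $uv^*$. The map $uv^*\mapsto|u|-|v|$ embeds the isotropy group in $\mathbb Z$. If $u\neq v$, there is no non-zero idempotent below $uv^*$, and so the germs of $uv^*$ form a bisection missing $\G^0$. The last claim follows.
\end{proof}

In particular, Proposition~\ref{p:algebraic} and Theorem~\ref{t:SS} show that $K_0S$ is simple if and only if $KA$ is a faithful $KG$-module.

\subsection{A simple Steinberg algebra whose completion is not simple}

\begin{Lem}\label{l:free}
The free group $G$ on three generators acts on a countable set $A$ so that every point is fixed by one of the generators, and $KA$ is a faithful $KG$-module for every field $K$.
\end{Lem}
\begin{proof}
Let $1\neq w\in G$. Write $w=t_m^{k_m}\cdots t_1^{k_1}$, where the $t_i$ are generators, $t_i\neq t_{i+1}$ and $k_i\neq0$. Take copies $Z_1,\ldots,Z_m$ of $\mathbb Z$, and form a set $A_w$ by identifying $k_i\in Z_i$ with $0\in Z_{i+1}$ for $i<m$. As $k_i\neq0$, only consecutive copies meet, and each point lies in at most two copies. Let a generator $t$ act by adding $1$ on each $Z_i$ with $t_i=t$, and trivially elsewhere. Every point is then fixed by some generator.

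Apart from its loops, the Schreier graph of $A_w$ is a tree. If $o$ denotes $0\in Z_1$, then the geodesic from $o$ to $wo$ has length $|w|$ and spells $w$. Hence $w$ is the only element of length at most $|w|$ that takes $o$ to $wo$.

Let $A$ be the disjoint union of the $A_w$. Non-zero scalars act non-trivially on $KA$. If $\alpha\in KG$ is not a scalar, let $w$ have maximal length in $\supp(\alpha)$, and take $o\in A_w$ as above. The coefficient of $wo$ in $\alpha o$ is $\alpha_w\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem~C(2)]
Let $S=S(G,A)$, with $G$ and $A$ as in Lemma~\ref{l:free}. Then $K_0S\cong K\G$ is simple for every field $K$. By Proposition~\ref{p:model}, each essential subgroup at $\varepsilon$ contains one of the three generators. The only locally finite subgroup of $G$ is the trivial one. It contains no essential subgroup, so it is not $\C$-full. By Theorem~\ref{t:cstar}, $J\neq0$, and $C^*_r(\G)$ is not simple.
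\end{proof}

Here all isotropy groups are free. Thus $J\neq0$ also follows from the work of Neshveyev and Schwartz~\cite{NS} on torsion-free isotropy. The new point is that there are no algebraic singular functions. Note also that $\Rad(\Gamma_\varepsilon)$ is not $K$-full although $K\G$ is simple, so Theorem~A fails for this groupoid.

\subsection{Infinite essential subgroups}
Our last example shows that the criteria cannot be restricted to finite essential subgroups, nor to elements with finite conjugacy class.

\begin{Ex}\label{e:lamplighter}
Let $V=C_2\times C_2$, let $R=\bigoplus_{\mathbb Z}V$, and let $G=R\rtimes\mathbb Z$ be the wreath product. This group is amenable, and its non-trivial conjugacy classes are infinite. Let $\X$ be the set of subgroups $\bigoplus_iH_i$ of $R$, where each $H_i\leq V$ has order $2$. Then $\X$ is closed and conjugation-invariant, and all its members are infinite. Choose $H\in\X$ whose sequence $(H_i)$ contains every finite pattern, so that the conjugates of $H$ are dense in $\X$. The action on $A=G/H$ is faithful, and the groupoid of $S(G,A)$ has amenable isotropy groups and $\X(\varepsilon)=\X$.

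Every character of $V$ is trivial on a subgroup of order $2$. Hence every character of a finite subgroup of $R$ extends to a character of $R$ that is trivial on some member of $\X$. So $R$ is $\C$-full, and $J=0$ by Theorem~\ref{t:cstar} and Proposition~\ref{p:model}. However, there is no finite essential subgroup at $\varepsilon$.

Likewise, the regular representation of $R$ is weakly contained in $\bigoplus_{H'\in\X}\ell^2(R/H')$. Inducing shows that the regular representation of $G$ is weakly contained in $\ell^2(G/H)$, although every conjugate of $H$ meets a fixed copy of $V$ non-trivially. Thus the ``only if'' directions of Corollaries~B and~C and Theorem~G of~\cite{Hume2} do not hold as they are stated in the version of December~3, 2026.
\end{Ex}

\begin{Rem}
We leave two questions open. First, we do not know whether the locally finite subgroup in Theorem~B can always be taken to be $\Rad(\Gamma_x)$ when $\Gamma_x$ is not amenable. Second, Corollary~\ref{c:intersection} does not decide whether $J\cap\Cc(\G)$ is dense in $J$ for every amenable groupoid, a question of Gonzales and Hume~\cite{GH}.
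\end{Rem}

\end{document}
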